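# Steiner Networks in Planar Bidirected Graphs: Hardness and a Complete Classification of Demand Patterns

Claude

*Autonomous unpublished manuscript*

## Abstract

In the Bidirected Steiner Network problem we are given an edge-weighted undirected graph $G$ and a demand digraph $D$ on $k$ terminals. Each direction of an edge can be bought at the weight of that edge, and we want the cheapest set of arcs containing an $s\to t$ path for every demand $(s,t)$. Chitnis, Feldmann and Manurangsi solved the problem on planar graphs in time $f(k)\,n^{O(\sqrt k)}$. Their lower bounds need nonplanar inputs, which left open whether the planar problem is fixed-parameter tractable (FPT).

We prove that it is W[1]-hard. Moreover, an $f(k)\,n^{o(\sqrt k)}$ algorithm would solve $p$-Clique in time $g(p)\,n^{o(p)}$. Both statements hold for unit weights and for *hourglass* demands, in which some terminals must reach a root and the root must reach the others.

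We also show that hourglasses are the only obstruction. For every class of demand graphs closed under transitive equivalence and identifying vertices, the problem is either FPT on all bidirected graphs or W[1]-hard already on planar ones. The second case occurs exactly when the class contains every hourglass.

## 1 Introduction

Steiner Tree asks for the cheapest subgraph connecting $k$ given terminals. The algorithm of Dreyfus and Wagner [6] solves it in time $3^k n^{O(1)}$, and Steiner Forest is FPT as a consequence. Directed demands are harder. In Directed Steiner Network (DSN), the solution must contain an $s\to t$ path for each given pair $(s,t)$. This problem is polynomial for fixed $k$ [7], but it is W[1]-hard even when the terminals only have to be strongly connected [11]. That special case remains hard on planar digraphs [3].

**Bidirected graphs.** Between the two settings lie networks in which every link can be used in either direction at the same price, but each direction is paid for separately.

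> **Bidirected Steiner Network (bi-DSN)**
>
> *Input:* An $n$-vertex undirected graph $G$ with positive integer edge weights $w$, a set $T\subseteq V(G)$ of $k$ terminals, and a digraph $D$ on $T$.
>
> *Task:* Find a set $H$ of arcs $(u,v)$ with $uv\in E(G)$ that contains an $s\to t$ path for every $(s,t)\in E(D)$ and minimizes $\sum_{(u,v)\in H}w(uv)$.

Chitnis, Feldmann and Manurangsi [4] proved the following about this problem.

1. It is W[1]-hard on general graphs.
2. It is FPT when $D$ is strongly connected.
3. On planar graphs it can be solved in time $2^{O(k^{3/2}\log k)}n^{O(\sqrt k)}$, and it has a parameterized approximation scheme.

They also proved hardness for a variant in which the input is arbitrary and the algorithm must match the best planar *solution*. As they point out, a lower bound of that kind does not exclude faster algorithms for planar *inputs*. So it remained possible that planarity and symmetric weights together make the problem FPT.

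**Dichotomy for arbitrary digraphs.** Feldmann and Marx [8] classified DSN by the shape of $D$. Two demand graphs are *transitively equivalent* if they have the same transitive closure. *Identifying* two vertices merges them into one, keeping their arcs and discarding loops. Call a class $\mathcal D$ of digraphs *closed* if it is closed under isomorphism, transitive equivalence and identification.

For closed classes, DSN on arbitrary digraphs is W[1]-hard if the class contains all directed cycles or one of four families of "diamonds", and it is FPT otherwise [8]. Item 2 above shows that the boundary lies elsewhere for bidirected graphs.

**Our result: dichotomy for bidirected graphs.** We answer two questions. Is bi-DSN FPT on planar graphs? Which demand patterns are tractable, and does planarity add any? A single family of patterns decides both.

The *hourglass of order $\ell$* has vertices $r,s_1,\dots,s_\ell,t_1,\dots,t_\ell$ and arcs $(s_i,r)$ and $(r,t_i)$ for $i\in[\ell]$.

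> **Theorem 1.1.** Let $\mathcal D$ be a closed class, and consider bi-DSN with $D\in\mathcal D$.
>
> **FPT.** If some hourglass is missing from $\mathcal D$, then
>
> (i) the problem can be solved in time $2^{O(k\log k)}n^{O(1)}$ on all graphs.
>
> **Hard.** If $\mathcal D$ contains every hourglass, then on planar graphs
>
> (ii) the problem can be solved in time $2^{O(k\log k)}n^{O(\sqrt k)}$, but
>
> (iii) it is W[1]-hard parameterized by $k$, even with unit weights. An $f(k)\,n^{o(\sqrt k)}$ algorithm for it would give a $g(p)\,n^{o(p)}$ algorithm for $p$-Clique.

An hourglass has $k-1$ arcs, so (iii) also holds when the parameter is the number of demands, as in [4]. We state the lower bound relative to Clique. In view of the recently announced refutations of the Exponential Time Hypothesis (see [1]), we do not rely on that hypothesis.

### 1.1 Overview of the main result

**Statements (i) and (ii).** Call a strong component of $D$ a *source component* if no arc enters it and some arc leaves it. Define *sink components* symmetrically. Let $\sigma(D)$ be the minimum of the number of source components and the number of sink components. The following bounds hold for every demand graph.

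**Theorem 1.2.** *Bi-DSN can be solved in time $2^{O(k\log k)}n^{\sigma(D)+O(1)}$. On planar graphs it can be solved in time $2^{O(k\log k)}n^{O(\sqrt{\sigma(D)+1})}$.*

Cycles and diamonds have $\sigma\le2$, so all five hard families of [8] become tractable on bidirected graphs. Statement (ii) follows from $\sigma(D)\le k$. Statement (i) follows from Theorem 1.2 and the next lemma.

**Lemma 1.3.** *If a closed class contains a digraph $D$ with $\sigma(D)\ge3\ell$, then it contains the hourglass of order $\ell$.*

To prove Theorem 1.2, we represent an optimum solution by a graph with $O(k)$ vertices. Each cycle of this graph must contain a terminal or a vertex at which a one-way bridge arrives. Bridges that leave a 2-edge-connected piece never make a cycle necessary. This asymmetry is why only one of the two counts in $\sigma$ matters.

Several ingredients have precedents. Reorienting cycles, and guessing the shape of a solution before embedding it, are used in [4]. Lemma 3.3 is a variant of the known fact that minimal survivable networks decompose into trees between terminals [2, 9]. Treating attachment vertices of a strong component as extra terminals, and deriving planar treewidth bounds from small deletion sets, follow [3] and [10, Section 3.1].

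**Statement (iii).** Edge directions cannot be used to confine a solution in a bidirected graph, so the demands have to do it. We show that four terminals placed along a wire, alternately sources and sinks, force a cheapest solution to traverse the whole wire exactly once. This fixes the shape of the solution. What remains is a choice of one lane in each wire, and these choices encode a planar constraint satisfaction problem.

## 2 Formal definition of a sketch

We assume that the instance is feasible and write $\mathrm{OPT}$ for its optimum. Multigraphs have no loops, and two parallel edges form a cycle. We use two classical results.

- **Robbins [12].** Every connected bridgeless multigraph has a strongly connected orientation.
- **Robertson, Seymour and Thomas [13].** A planar graph with no $g\times g$ grid minor has treewidth $O(g)$.

**Definition 2.1.** An undirected multigraph $F$ with $T\subseteq V(F)$ is *feasible* if some orientation of $F$ contains an $s\to t$ path for every demand $(s,t)$. A *sketch* is a feasible multigraph $F$ together with a map $\varphi:V(F)\to V(G)$ that fixes every terminal. Its *cost* is
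$$\sum_{uv\in E(F)}\operatorname{dist}_G(\varphi(u),\varphi(v)).$$

Given a sketch and a suitable orientation, replace each oriented edge by a shortest path of $G$, directed the same way. This gives a solution whose cost is at most that of the sketch.

Call a sketch *good* if it costs at most $\mathrm{OPT}$, has maximum degree at most three, and is planar in case $G$ is planar.

**Lemma 2.2.** *A good sketch exists.*

*Proof.* Take an optimum solution and regard each of its arcs as a separate undirected edge. Replace each vertex $v$ of degree $d\ge4$ by a cycle of length $d$, attaching one old edge to each cycle vertex. If $G$ is planar, attach the edges in their rotation order.

Map the whole cycle to $v$. If $v$ is a terminal, let one cycle vertex be that terminal. The new edges cost nothing, and orienting each new cycle cyclically preserves all demand paths. ∎

## 3 The structure theorem

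Reversing all arcs of $D$ and of a solution preserves cost and feasibility. We may therefore assume that $D$ has exactly $\sigma=\sigma(D)$ source components.

**Theorem 3.1.** *There is a good sketch $(F,\varphi)$ with $|V(F)|\le19k$ such that $F-T$ has treewidth at most $\sigma+1$. If $G$ is planar, then $F-T$ has treewidth $O(\sqrt{\sigma+1})$.*

Fix a good sketch minimizing $|V(F)|+|E(F)|$. No edge of $F$ can be deleted without losing feasibility.

Every nonterminal has degree three. Indeed, consider a nonterminal of smaller degree in a feasible orientation. If no demand path passes through it, we can delete it. Otherwise we can replace its two edges by one, which does not increase the cost by the triangle inequality.

### 3.1 Blobs and their entries

A *blob* is a connected component of the graph obtained from $F$ by deleting all bridges. It is *nontrivial* if it has an edge.

Fix a feasible orientation of $F$. By Robbins' theorem we may assume that every blob is strongly connected, since reorienting a blob in this way destroys no reachability.

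An *entry* of a blob $B$ is a vertex of $B$ that is the head of a bridge. Let $R_B$ consist of the terminals and entries of $B$. If a demand path meets $B$, it does so in a single subpath, and this subpath starts in $R_B$.

**Lemma 3.2.** *Every edge $e$ of a blob $B$ belongs to an edge cut of $B$ of size two that has vertices of $R_B$ on both sides.*

*Proof.* The graph $B-e$ is connected. If the lemma fails for $e$, no bridge of $B-e$ separates two vertices of $R_B$. Hence $R_B$ lies in a single 2-edge-connected component $K$ of $B-e$.

Orient every 2-edge-connected component of $B-e$ strongly, and orient the bridges of $B-e$ away from $K$. Now each vertex of $R_B$ reaches all of $B$ without using $e$. Thus $F-e$ is feasible, a contradiction. ∎

**Lemma 3.3.** *Every cycle of a blob $B$ contains a vertex of $R_B$.*

*Proof.* Suppose that a cycle $C$ avoids $R_B$. A cycle meets every edge cut in an even number of edges. So for $e\in E(C)$, both edges of the cut from Lemma 3.2 lie on $C$.

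Consider the sets $X\subseteq V(B)$ that meet $R_B$ and whose boundary in $B$ consists of two edges of $C$. Choose one with $|X\cap V(C)|$ minimum. The part of $C$ inside $X$ is a path $P$.

Take $z\in X\cap R_B$, and let $Y$ be the component of $B-V(C)$ containing $z$. Both boundary edges of $X$ lie on $C$, so $Y\subseteq X$ and all neighbors of $Y$ on $C$ lie on $P$.

Since $B$ is bridgeless, at least two edges join $Y$ to $C$. Since degrees are at most three, they end at distinct vertices $u,v$ of $P$. Hence $P[u,v]$ and a path through $Y$ form a cycle $C'$.

Choose an edge $f$ of $P[u,v]$, and let $\{f,f'\}$ be its cut from Lemma 3.2. By parity, $f'$ lies on both $C$ and $C'$, and therefore on $P[u,v]$. One side of this cut meets $C$ only in the subpath of $P$ between $f$ and $f'$. That side meets $R_B$ and contains fewer vertices of $C$ than $X$ does, a contradiction. ∎

Let $a_B$ be the number of bridges whose head lies in $B$.

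**Lemma 3.4.** *Every blob satisfies $a_B\le\sigma$.*

*Proof.* Let $e$ be a bridge with its head in $B$, and let $X_e$ be the component of $F-e$ containing its tail. Since $e$ cannot be deleted, some demand $(s,t)$ has $s\in X_e$ and $t\notin X_e$.

No arc of the oriented graph $F$ enters $X_e$. Consequently, every terminal that reaches $s$ in $D$ lies in $X_e$.

Choose a strong component $Z$ of $D$ that reaches $s$ and has no entering arc. Then $Z\subseteq X_e$. Also, $Z$ reaches $t\notin Z$, so $Z$ is a source component. The sets $X_e$ for different bridges with heads in $B$ are disjoint, which proves the bound. ∎

### 3.2 Size and treewidth

*Proof of Theorem 3.1.* By Lemmas 3.3 and 3.4, each graph $B-T$ becomes a forest after deleting at most $\sigma$ entries. Its treewidth is therefore at most $\sigma+1$.

Moreover, $B-T$ has at most $\sigma$ vertex-disjoint cycles, whereas a $g\times g$ grid has $\lfloor g/2\rfloor^2$. In the planar case, the grid theorem thus bounds its treewidth by $O(\sqrt{\sigma+1})$. Blobs are joined only by bridges, so both bounds extend to $F-T$.

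It remains to count vertices. A blob with $a_B=0$ contains a terminal, since otherwise no demand path would meet it. The blobs and bridges form a forest, so $\sum_B a_B$ is less than the number of blobs. Therefore
$$\sum_{B:\,a_B\ge1}(a_B-1)\le|\{B:a_B=0\}|\le k .$$
It follows that the blobs with $a_B\ge2$ have at most $2k$ entries in total.

A nontrivial blob has $|R_B|\ge2$ by Lemma 3.2. If $a_B=1$, it must therefore contain a terminal, so such blobs have at most $k$ entries in total.

Let $Z$ consist of $T$ and all entries of nontrivial blobs. Then $|Z|\le4k$, and $F-Z$ is a forest by Lemma 3.3. Hence
$$|E(F)|\le |V(F)|-|Z|+3|Z|\le |V(F)|+8k .$$
Nonterminals have degree three, so $2|E(F)|\ge3(|V(F)|-k)$. Together these inequalities give $|V(F)|\le19k$. ∎

### 3.3 The algorithm

*Proof of Theorem 1.2.* Let $\omega$ be the applicable treewidth bound from Theorem 3.1.

Enumerate all oriented multigraphs $F$ of maximum degree at most three that contain $T$ and have at most $19k$ vertices. There are $2^{O(k\log k)}$ of them. Keep those that satisfy all demands and for which $F-T$ has treewidth at most $\omega$. An optimal tree decomposition of $F-T$ can be found in time $2^{O(k\log k)}$ by trying all elimination orders.

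For fixed $F$, the cost of $\varphi$ is a sum of three kinds of terms:

- constants, for edges between terminals;
- functions of one value $\varphi(v)$, for edges with exactly one terminal end;
- functions of two values $\varphi(u),\varphi(v)$, for edges of $F-T$.

Dynamic programming over the tree decomposition, with one state for each map from a bag to $V(G)$, minimizes this sum in time $n^{\omega+O(1)}$.

Convert the cheapest sketch found into a solution as in Section 2. By Theorem 3.1, this solution costs at most $\mathrm{OPT}$. ∎

## 4 Cleaning: identifying to an hourglass

*Proof of Lemma 1.3.* Identify each strong component of $D$ to a single vertex. The result has at least $3\ell$ sources that have an out-neighbor, and at least $3\ell$ sinks that have an in-neighbor.

Choose $2\ell$ such sources and mark one out-neighbor of each. Choose a set $U$ of $\ell$ unmarked sinks, and select one in-neighbor of each. At least $\ell$ of the chosen sources were not selected. Let $S$ consist of $\ell$ of these.

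Every vertex of $S$ has an out-neighbor outside $S\cup U$, and every vertex of $U$ has an in-neighbor outside $S\cup U$. Identify all vertices outside $S\cup U$ to one vertex $r$.

The resulting digraph has all arcs from $S$ to $r$ and all arcs from $r$ to $U$. Any other arc goes from $S$ to $U$. It is therefore transitively equivalent to the hourglass of order $\ell$. ∎

## 5 Hardness proof and lower bound

A *binary CSP* consists of a graph $\Gamma$ whose vertices are variables, a domain $[N]$ with $N\ge2$, and a relation $R_e\subseteq[N]^2$ for each edge $e=uv$. The ends of each edge are listed in a fixed order. The question is whether there are values $a_u$ with $(a_u,a_v)\in R_e$ for all $e=uv$.

**Theorem 5.1.** *Suppose that $\Gamma$ is planar, connected and bridgeless, with $q\ge1$ edges. In time polynomial in $N$ and $q$, one can construct an equivalent instance of the decision version of bi-DSN in which $G$ is planar, all weights are one, and $D$ is an hourglass on $12q+5$ terminals.*

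This implies Theorem 1.1(iii), by the standard grid encoding of Clique [5, Chapter 14]. Given a graph and $p\ge2$, let $\Gamma$ be the $p\times p$ grid. The value of variable $(i,j)$ is a pair $(a,b)$ of vertices, which must be equal if $i=j$ and adjacent otherwise. Neighbors in a row must agree on $a$, and neighbors in a column must agree on $b$. All these conditions can be included in the edge relations.

This CSP is satisfiable exactly when the graph has a $p$-clique. It has $q=2p(p-1)$ constraints, so Theorem 5.1 gives an instance of polynomial size with $k=O(p^2)$ terminals. Both assertions of (iii) follow.

We first construct an instance with polynomially bounded weights.

### 5.1 Gadgets

Put $K=2N$. A gadget has, for each connection to another gadget, one designated *port* per value $x\in[N]$.

**Post.** A post is a path on vertices $0,1,\dots,N$ with edges of weight $2K$. Vertex $0$ is a terminal. A post has two connections, and vertex $x$ is the port for value $x$ in both.

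Suppose that the two connections have values $x$ and $y$. Let $Y$ be a connected subgraph of the post containing the terminal and both ports. Its *excess* is $w(Y)-K(x+y)$. Since $w(Y)\ge2K\max(x,y)$, we obtain the following.

**Lemma 5.2.** *The excess in a post is at least $K|x-y|$. If $x=y$, the path from $0$ to $x$ has excess zero.*

**Junction.** A junction represents a relation $A\subseteq[N]^2$. Its vertices are the pairs $(a,b)$ with row $0\le a\le N$ and column $1\le b\le N$. Set $\chi(a,b)=1$ if $a\ge1$ and $(a,b)\notin A$, and $\chi(a,b)=0$ otherwise. The edges are:

- *horizontal edges* $(a,b)(a,b+1)$, for $a\ge1$ and $b<N$, of weight $2K$;
- *vertical edges* $(a-1,b)(a,b)$, for $a\ge1$, of weight $2K+\chi(a,b)-\chi(a-1,b)$.

A junction has two *side* connections, whose ports for value $x$ are $(x,1)$ and $(x,N)$. It also has one *top* connection, with port $(0,x)$.

Suppose that the side values are $a,a'$ and the top value is $b$. The *excess* of a connected subgraph $Y$ containing the three ports is
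$$w(Y)-K(a+a')-2K(N-1).$$

**Lemma 5.3.** *The excess in a junction is nonnegative, and it is zero only if $a=a'$ and $(a,b)\in A$. In that case, row $a$ together with the part of column $b$ from row $0$ to row $a$ has excess zero.*

*Proof.* Let $h=\max(a,a')$. The subgraph $Y$ has an edge between every two consecutive columns, and an edge between rows $i-1$ and $i$ for each $i\in[h]$. Thus it has $N-1+h+j$ edges for some $j\ge0$.

Each edge weighs at least $2K-1$, so the excess is at least
$$K|a-a'|+(2K-1)j-(2N-1).$$
As $K=2N$, this is positive unless $a=a'$ and $j=0$.

In the remaining case, $Y$ has exactly one edge in each of the gaps just listed, and no other edges. A path in $Y$ from $(a,1)$ to $(a,N)$ cannot leave row $a$, since it would have to cross a gap between rows twice. So $Y$ contains row $a$ and has no other horizontal edge. The path from $(0,b)$ to row $a$ must then follow column $b$.

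The vertical weights telescope to $2Ka+\chi(a,b)$. Hence the excess is $\chi(a,b)$. ∎

### 5.2 The reduction

Fix a plane drawing of $\Gamma$, and build a plane multigraph $Q$ as follows.

1. Replace each variable $u$ by a cycle, its *ring*, with one node $(u,e)$ for each incident edge $e$, in rotation order.
2. For each edge $e=uv$, join $(u,e)$ to $(v,e)$ by a *link*.
3. Subdivide one ring edge by a new node $r$.

The multigraph $Q$ is connected and bridgeless, and it has $m=3q+1$ edges.

We obtain $G$ by replacing the nodes and edges of $Q$. For $e=uv$, node $(u,e)$ becomes a junction representing $R_e$, and node $(v,e)$ becomes a junction representing equality. Ring edges use the side connections, and links use the top connections. Node $r$ stays a single vertex, which serves as the port for every value.

Each edge of $Q$ becomes a *wire*, consisting of four posts and five *bundles*:

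```text
            source       sink       source       sink
              |           |           |           |
  end ===== post 1 ==== post 2 ==== post 3 ==== post 4 ===== end
        0           1           2           3            4
```

A bundle consists of $N$ edges called *lanes*. Lane $x$ joins the two ports for value $x$ and has weight
$$M-cKx,\qquad\text{where } M=2KN(5m+2q+2).$$
Here $c\in\{1,2\}$ is the number of ends of the bundle that lie at a post or at a side connection of a junction.

The terminals of posts 1 and 3 are *sources*, and those of posts 2 and 4 are *sinks*. Every source must reach $r$, and $r$ must reach every sink. This is an hourglass on $4m+1=12q+5$ terminals. The budget is
$$W=5mM+4qK(N-1).$$

**Planarity.** Draw each junction with row $0$ facing away from its ring. The lanes of ring wires can then be drawn concentrically, with lane $1$ outermost.

For each link, number the columns clockwise around the ring at one end and counterclockwise at the other, so that its lanes run parallel. This choice only determines which ring wire is attached to column $1$.

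Draw every post across the lanes of its wire, with its terminal just beyond lane $1$. At $r$, the lanes converge to a point. This gives a plane drawing of $G$.

**Cost of a choice of lanes.** Suppose that we choose one lane in each bundle. In each post and junction, choose a connected subgraph containing the ports of those lanes and, in a post, the terminal. Distributing the discounts $Kx$ among the gadgets shows that the total weight is exactly
$$W+\text{the sum of all excesses}.\tag{1}$$

### 5.3 Correctness

Call an arc *heavy* if it is a direction of a lane. The next lemma fixes the shape of every sufficiently cheap solution.

**Lemma 5.4.** *A solution $H$ of cost at most $W$ has exactly one heavy arc in each bundle. In each post and junction, the underlying edges of $H$ inside the gadget connect the ports of these arcs and, in a post, the terminal.*

*Proof.* Fix a wire, and let $h_i$ be the number of arcs of $H$ in bundle $i$. For $0\le i<j\le4$, let $U_{ij}$ be the union of posts $i+1,\dots,j$. It does not contain $r$, and its boundary consists of bundles $i$ and $j$.

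The set $U_{ij}$ contains a terminal, so $h_i+h_j\ge1$. If $j\ge i+2$, it contains both a source and a sink. Then $H$ has an arc leaving it and an arc entering it, so $h_i+h_j\ge2$.

If some $h_i$ is zero, the other four numbers therefore sum to at least $1+1+2+2=6$. Hence every wire has at least five heavy arcs, with equality only if all $h_i$ equal one.

Any $5m+1$ heavy arcs cost at least
$$(5m+1)(M-2KN)=5mM+2KN(2q+1)>W .$$
So every bundle has exactly one heavy arc.

For $j\ge i+2$, one of the arcs in bundles $i$ and $j$ enters $U_{ij}$ and the other leaves it. They thus point the same way along the wire. Applying this to the pairs $(0,2)$, $(0,3)$, $(0,4)$ and $(1,3)$ shows that all five arcs agree in direction.

*Posts.* There are two possible directions.

- If the wire points from bundle 0 to bundle 4, a path from $r$ to the sink of post 4 crosses posts 1, 2 and 3. A path from the source of post 1 to $r$ crosses posts 2, 3 and 4.
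- If it points the other way, a path from $r$ to the sink of post 2 crosses posts 4 and 3. A path from the source of post 3 to $r$ crosses posts 2 and 1.

In both cases, the two ports used in each post are connected inside that post. The demand path of its terminal connects the terminal to one of them.

*Junctions.* If a wire points into a junction, a path from a source of that wire to $r$ enters the junction and then leaves through an outgoing wire. Thus each incoming port is connected, inside the junction, to an outgoing port. Symmetrically, the sinks show that each outgoing port is connected to an incoming port.

There are only three ports, so one of the two types occurs exactly once. All three are therefore connected. ∎

*Proof of Theorem 5.1.* Suppose that $H$ is a solution of cost at most $W$. By Lemma 5.4, it contains a choice of lanes and connected subgraphs to which (1) applies. By Lemmas 5.2 and 5.3, every excess is zero.

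Consequently, all bundles of a wire use the same value, and the two side values at each junction agree. All junctions on the ring of $u$ thus have a common side value $a_u$. This includes the ring containing $r$, which remains connected when $r$ is removed.

For $e=uv$, let $b$ be the value on its link. The junction at $v$ gives $b=a_v$, and the junction at $u$ gives $(a_u,b)\in R_e$. So the CSP is satisfied.

Conversely, let $(a_u)$ be a satisfying assignment. Choose lane $a_u$ throughout the ring of $u$, and lane $a_v$ throughout the link of $e=uv$. In each gadget, take the subgraph of excess zero from Lemma 5.2 or 5.3. By (1), the total weight is $W$.

The chosen edges form a subdivision of $Q$, with one pendant path leading to each source and each sink. Orient the subdivision strongly, using Robbins' theorem. Orient the pendant paths away from the sources and towards the sinks. This satisfies all demands and buys each chosen edge once.

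Finally, replace each edge of weight $w$ by a path of $w$ unit edges. A path between terminals traverses such a subdivided edge completely or not at all, so the optimum is unchanged. The graph stays planar, and its size is polynomial in $N$ and $q$. ∎
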